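# A one-edge proof of the Holmes–Salisbury comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Salisbury proved a five-part comparison theorem for walks on $\mathbb Z$ driven by ordered stacks of arrows. We prove the whole theorem from the definitions in about a page. Stopping the two walks at different times reduces the local-time comparison to counting the crossings of a single edge. That comparison orders the occupation measures of the walks, and the four asymptotic statements follow.

## 1. The theorem

An *arrow system* $\mathcal E$ places an infinite stack of arrows $\mathcal E(z,1),\mathcal E(z,2),\ldots\in\{\leftarrow,\rightarrow\}$ at each site $z\in\mathbb Z$. Its *walk* $E$ starts at $E_0=0$. On its $r$th visit to $z$, it takes a unit step in the direction $\mathcal E(z,r)$. Write
$$n_{E,t}(z)=\#\{0\le k\le t:E_k=z\}.$$

For $r\ge0$, let $\mathcal E_\rightarrow(z,r)$ and $\mathcal E_\leftarrow(z,r)$ count the right and left arrows among the first $r$ arrows at $z$. Both counts are nondecreasing in $r$. We write $\mathcal L\preccurlyeq\mathcal R$ if, for all $z$ and $r$,
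$$\mathcal R_\rightarrow(z,r)\ge\mathcal L_\rightarrow(z,r)\qquad\text{and}\qquad \mathcal R_\leftarrow(z,r)\le\mathcal L_\leftarrow(z,r). \tag{1}$$
These two inequalities are equivalent.

Let $\mathcal E_+$ be obtained from $\mathcal E$ by making every arrow at $0$ point right. Its walk $E_+$ stays nonnegative. The system $\mathcal E$ is *$0$-right recurrent* if $E_+$ visits $0$ infinitely often.

**Theorem** (Holmes and Salisbury [6, Theorem 1.3]). *Let $\mathcal L\preccurlyeq\mathcal R$, with walks $L$ and $R$.*

*(i) $\liminf_n L_n\le\liminf_n R_n$.*

*(ii) $\limsup_n L_n\le\limsup_n R_n$.*

*(iii) Let $(a_n)$ be nondecreasing with $a_n\to\infty$. If for some $x\in\mathbb Z$ we have $R_n\ge x$ infinitely often, then $\limsup_n L_n/a_n\le\limsup_n R_n/a_n$.*

*(iv) If $n_{R,t}(x)>n_{L,t}(x)$, then $n_{R,t}(y)\ge n_{L,t}(y)$ for every $y>x$.*

*(v) If $\mathcal R$ is $0$-right recurrent, then so is $\mathcal L$.*

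The statement in [6] also assumes $a_n\le n$, which is not needed. The difficulty of the theorem is that $L_n\le R_n$ can fail. Indeed, $L$ can be ahead more often than $R$ is [6, §4.2].

### Previous work

The only proof of the full theorem that I know of is the original one. It passes through five lemmas and two corollaries [6, 3.1–3.7], and then through either Lemma 3.9 or Corollary 3.11. It distinguishes cases according to the eventual behaviour of the walks, and it constructs modified arrow systems to reach contradictions. Part (iv) requires a further argument about the first time at which it fails. Later applications, such as [4, 5], quote the theorem from [6].

Related comparisons have been obtained by other methods. Zerner [9, §7] proved monotonicity in law for excited random walks with nonnegative drifts. Peterson [8] proved strict monotonicity for a class of excited random walks, using the branching-process description of edge crossings that is familiar from Kesten, Kozlov and Spitzer [7]. Amir, Berger and Orenshtein [1, §2] and Amir and Orenshtein [2] developed deterministic versions of that description, which give recurrence criteria when every stack contains infinitely many arrows of each kind.

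### What is new

The contribution is the proof, which has two ingredients.

1. **A two-time form of (iv), proved at a single edge.** Allowing each walk its own time makes the statement stronger and also easier, because we can then choose where each walk stops. The case of adjacent sites is essentially contained in [6, Lemmas 3.3 and 3.5]. Here all pairs of sites are treated at once.
2. **The reduction of the other four parts to (iv).** This goes through the occupation inequality (3) below, which is not stated in [6].

The proof uses no induction, no case analysis of eventual behaviour, and no modified systems other than those in the statement of (v). It relies on no outside result.

Two of its tools are standard. The crossing identity appears as [6, (2.6)] and underlies the branching-process method. Comparing the numbers of instructions used at each site is familiar from proofs of the abelian property of stack models [2, 3].

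## 2. The proof

**Lemma.** *Let $\mathcal L\preccurlyeq\mathcal R$. There are no times $s,t\ge0$ and sites $x<y$ such that*
$$n_{R,s}(x)>n_{L,t}(x)\qquad\text{and}\qquad n_{R,s}(y)<n_{L,t}(y). \tag{2}$$

*Proof.* Suppose (2) holds. Then $R$ has visited $x$ by time $s$, and $L$ has visited $y$ by time $t$. Decrease $s$ and $t$ to the times of the last such visits. In each inequality of (2), the larger side is unchanged and the smaller side does not increase. So we may assume that
$$R_s=x,\qquad L_t=y.$$

Stop $R$ at time $s$ and $L$ at time $t$. Let $\rho(z)$ and $\lambda(z)$ be the numbers of arrows that $R$ and $L$, respectively, have used at $z$. A stopped walk uses one arrow at each time except its final time, so (2) gives
$$\rho(x)\ge\lambda(x),\qquad \rho(y)\le\lambda(y).$$
Let $z$ be the largest site in $\{x,\dots,y-1\}$ with $\rho(z)\ge\lambda(z)$. Then $\rho(z+1)\le\lambda(z+1)$. Together with (1), these two inequalities give
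$$\mathcal R_\rightarrow(z,\rho(z))\ge\mathcal L_\rightarrow(z,\lambda(z)),\qquad
\mathcal R_\leftarrow(z+1,\rho(z+1))\le\mathcal L_\leftarrow(z+1,\lambda(z+1)).$$
That is, $R$ has crossed the edge $\{z,z+1\}$ rightwards at least as often as $L$, and leftwards at most as often as $L$.

But crossings of an edge alternate in direction, so for any finite nearest-neighbour path,
$$\#\{\text{steps } z\to z+1\}-\#\{\text{steps } z+1\to z\}=\mathbf 1\{\text{end}>z\}-\mathbf 1\{\text{start}>z\}.$$
Our two paths have the same start, while $R$ ends at $x\le z$ and $L$ ends at $y>z$. This difference is therefore strictly smaller for $R$ than for $L$, a contradiction. ∎

**Proof of the Theorem.**

**(iv)** This is the Lemma with $s=t$.

We next deduce that, for all $t\ge0$ and $x\in\mathbb Z$,
$$\#\{k\le t:L_k\ge x\}\le\#\{k\le t:R_k\ge x\}. \tag{3}$$
If (3) failed, we would have $n_{R,t}(y)<n_{L,t}(y)$ for some $y\ge x$. Each walk makes $t+1$ visits in total, so we would also have $n_{R,t}(w)>n_{L,t}(w)$ for some $w<x$. This contradicts (iv).

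**(ii)** By (3), for each $x$, if $L_k\ge x$ infinitely often, then $R_k\ge x$ infinitely often.

**(i)** Take complements in (3). For each $x$, if $R_k<x$ infinitely often, then $L_k<x$ infinitely often.

**(iii)** We may assume that $\limsup R_n/a_n<\infty$. Fix a real number $c>\limsup R_n/a_n$. The hypothesis on $R$ makes this upper limit nonnegative, so $c>0$. Choose $C$ such that $R_k\le ca_k+C$ for all $k$. By (3) with $t=n$ and $x=L_n$, there is some $k\le n$ with
$$L_n\le R_k\le ca_k+C\le ca_n+C.$$
Hence $\limsup L_n/a_n\le c$. Now let $c$ decrease to $\limsup R_n/a_n$.

**(v)** Condition (1) also holds for $\mathcal L_+$ and $\mathcal R_+$. If $R_+$ visits $0$ infinitely often, then (i) gives $\liminf_n L_{+,n}\le0$. Since $L_+$ takes nonnegative integer values, it visits $0$ infinitely often. ∎

## 3. Further consequences

Nothing in this section is needed for the Theorem. We continue to assume $\mathcal L\preccurlyeq\mathcal R$.

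**Additive functionals.** For every nondecreasing $f:\mathbb Z\to\mathbb R$ and every $t\ge0$,
$$\sum_{k=0}^t f(L_k)\le\sum_{k=0}^t f(R_k).$$
This follows from (3), because on $\{-t,\dots,t\}$ the function $f$ is a constant plus a nonnegative combination of indicators $\mathbf 1\{\,\cdot\ge x\}$. In particular, $\sum_{k\le t}(R_k-L_k)\ge0$ for every $t$. So although $L$ may lead more often than $R$, its average position never exceeds that of $R$. It also follows that $R_k\ge L_k$ infinitely often, which is [6, Corollary 3.11].

**Extrema and hitting times.** Inequality (3) and its complement give
$$\max_{k\le t}L_k\le\max_{k\le t}R_k,\qquad \min_{k\le t}L_k\le\min_{k\le t}R_k.$$
Hence $R$ hits each positive site no later than $L$ does, which is [6, Corollary 3.7].

**Total local times.** If $L$ is unbounded above, then $R$ visits each site at most as often as $L$ does. To see this, fix $x$ and $s$, and choose $t$ with $y:=L_t>\max(x,s)$. Then $n_{R,s}(y)=0<n_{L,t}(y)$, so the Lemma gives
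$$n_{R,s}(x)\le n_{L,t}(x)\le n_{L,\infty}(x).$$
Now let $s\to\infty$. Together with (i), this contains [6, Corollary 3.10].

**Different starting points and pauses.** The Lemma, inequality (3) and parts (i)–(iv) remain true under both of the following relaxations.

- The walks may start at any sites $L_0\le R_0$. The starting points enter only in the last step of the Lemma, where $\mathbf 1\{L_0>z\}\le\mathbf 1\{R_0>z\}$ suffices.
- The stacks may contain a third instruction, "stay here for one time unit", provided that both inequalities in (1) are assumed. The variables $r$, $\rho$ and $\lambda$ then count instructions of all three kinds, and the proof is otherwise unchanged.
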